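\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\title{An elementary proof of Oberlin's bounds for the maximal $k$-plane transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\rea}{\mathbb{R}}
\newcommand{\na}{\mathcal{N}}
\newcommand{\kcrit}{k_{cr}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\begin{abstract}
We give a short, self-contained proof of R.~Oberlin's $L^p$ bounds for the
maximal $k$-plane transform, in a somewhat larger range of dimensions and
exponents. The original argument rests on the Kakeya maximal theorem of Katz
and Tao and on the $x$-ray estimates of Drury and Christ. We replace these by
two mixed-norm inequalities whose proofs need only changes of variables and the
inequalities of H\"older and Minkowski.
\end{abstract}

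\maketitle

\section{Introduction}

Call a measurable subset of $\rea^d$ a $(d,k)$ set when each $k$-dimensional
subspace can be translated so as to lie inside it. Besicovitch's construction
gives $(d,1)$ sets of measure zero, and it is an open problem whether such
examples exist for any $k \geq 2$. The quantitative form of the problem
concerns the operator
\[
\na^k f(L) = \sup_{x \in \rea^d} \int_{x+L} |f|, \qquad L \in G(d,k),
\]
where the Grassmannian $G(d,k)$ carries its rotation-invariant probability
measure. One asks when
\begin{equation} \label{main}
\|\na^k f\|_{L^p(G(d,k))} \lesssim \|f\|_{L^p(\rea^d)}
\quad \text{for all $f$ supported in $B(0,1)$.}
\end{equation}
This estimate for a single finite $p$ rules out $(d,k)$ sets of measure zero.
It is expected to hold whenever $k \geq 2$ and $p > \frac dk$.

Falconer \cite{fa} treated the range $k > \frac d2$ with the Fourier transform.
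Bourgain \cite{bg} brought in Kakeya estimates and reached
$d \leq 2^{k-1}+k$, in general with a large unspecified $p$; see also
\cite[Chapter 24]{ma}. By iterating bounds for the $x$-ray transform, Oberlin
obtained more dimensions, together with explicit exponents. Let $\kcrit(d)$ be
the solution $\kappa$ of $d = \frac73 2^{\kappa-2} + \kappa$.

\begin{thm}[{\cite[Theorem 1.1]{ob1}}] \label{oberlin}
Let $4 \leq k < d$ and $k > \kcrit(d)$. Then \eqref{main} holds for
$p \geq \frac{d-1}{2}$. If also $k-j > \kcrit(d-j)$ for an integer
$j \in [1,k-4]$, then \eqref{main} holds for $p \geq \frac{d-1}{2+j}$.
\end{thm}

The proof in \cite{ob1} takes two substantial results as input. One is the
$x$-ray estimate of Drury \cite{dr} and Christ \cite{ch}. The other, which
accounts for the number $\frac73$, is the Kakeya maximal theorem of Katz and Tao
\cite{kt2}. In \cite{ob2}, Oberlin extended the latter to the $x$-ray transform.
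That argument passes through restricted weak-type estimates, a two-ends
reduction, repeated refinements of sets of lines, and a pigeonholing procedure
which selects six slices. By iterating it he showed that $(d,k)$ sets have
positive measure when $d < (1+\sqrt2)^{k-1}+k$. For a recent account of the
problem, see \cite{li}.

We prove Theorem \ref{oberlin} without quoting any of these results. It is
contained in the following statement.

\begin{thm} \label{general}
Let $2 \leq \ell \leq k < d$ be integers with
\[
d-k < \ell \left(\tfrac73\right)^{k-\ell}.
\]
Then \eqref{main} holds for every $p > 1 + \frac{d-k}{\ell}$.
\end{thm}

Theorem \ref{oberlin} follows on taking $\ell = j+2$, with $j=0$ for its first
assertion. The choice $\ell = k$ gives Falconer's range $k > \frac d2$,
$p > \frac dk$, and $(d,k,\ell) = (7,3,2)$ gives Bourgain's bound for $p>3$. The
dimensions in Theorem \ref{general} lie within the range of \cite{ob2}, so the
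point of this note is the proof.

We keep the plan of Bourgain and Oberlin: an integral over a $k$-plane is
written as $k$ successive $x$-ray transforms, of which one gains smoothness and
the rest gain integrability. There are two simplifications. The main one is that
the Katz--Tao gain is needed only at large exponents. There, all the Jacobian
singularities in their argument are integrable, so we can integrate over all
slices instead of selecting good ones. This gives a strong-type inequality
directly, with no discretization, two-ends reduction or pigeonholing. The second
is to treat planes as graphs of maps into a fixed space $\rea^{d-k}$. The
recursion is then just Fubini's theorem, and no maximal operators over plates
are needed.

In Section \ref{recsection} we prove the two $x$-ray inequalities and iterate
them. In Section \ref{ltwosection} we add the smoothing estimate and deduce both
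theorems; there we use the theorems of Plancherel and Riesz--Thorin and
Bernstein's inequality. Implicit constants depend only on the dimensions and
exponents, and $p'$ is the exponent conjugate to $p$.

\section{A recursive mixed-norm bound} \label{recsection}

Put $m = d-k$, $I = [-\frac12,\frac12]$ and $Q = I^m$. For a Borel function $g$
on $I \times \rea^m$, extended by zero to $\rea \times \rea^m$, let
\[
Xg(a,b) = \int_I g(t,b+ta)\,dt, \qquad a,b \in \rea^m.
\]
Given a function of two variables, such as $g(t,y)$ or $Xg(a,b)$, we write
$\|\cdot\|_{q,r}$ for the $L^q$ norm in the first variable of the $L^r$ norm in
the second. By Minkowski's inequality,
\begin{equation} \label{trivial}
\|Xg\|_{\infty,r} \leq \|g\|_{1,r} \leq \|g\|_{p,r},
\qquad 1 \leq p,r \leq \infty.
\end{equation}

For $f$ on $\rea^d = \rea^k \times \rea^m$ and $1 \leq i \leq k$, define
\[
T_i f(a_1,\dots,a_i,t_{i+1},\dots,t_k,b)
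= \int_{I^i} f\Big(t_1,\dots,t_k,\, b + \sum_{n \leq i} t_n a_n\Big)\,
dt_1 \cdots dt_i .
\]
Thus $T_k$ integrates over pieces of $k$-planes, and $T_i f$ is the result of
applying $X$ to $T_{i-1}f$ in the variables $(t_i,b)$. With $p$ fixed, let
$[T_i f]_r$ be the $L^p(Q^i \times I^{k-i})$ norm of the $L^r(db)$ norm of
$T_i f$. Since $Q$ has measure one, H\"older's inequality in $a_i$ and Fubini's
theorem show that, for $q \geq p$,
\begin{equation} \label{recursion}
\|Xg\|_{q,\tilde r} \lesssim \|g\|_{p,r} \ \text{ for all } g
\quad \Longrightarrow \quad
[T_i f]_{\tilde r} \lesssim [T_{i-1}f]_r .
\end{equation}
We will use this to raise the inner exponent as far as possible. The first of
the following two bounds applies while $r$ is small, and the second takes over
once $r > mp'$.

\begin{prop} \label{drury}
If $1 < p \leq r < \infty$, $0 < \theta \leq \frac12$ and
$\frac{\theta m}{r} < \frac{1}{p'}$, then
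\[
\|Xg\|_{\frac r\theta, \frac{r}{1-\theta}} \lesssim \|g\|_{p,r}.
\]
\end{prop}

\begin{prop} \label{seventhirds}
If $2 < p < \infty$, $4 \leq r < \infty$ and $\frac mr < \frac1{p'}$, then
\[
\|Xg\|_{\frac{7r}{4}, \frac{7r}{3}} \lesssim \|g\|_{p,r}.
\]
\end{prop}

\begin{cor} \label{iterated}
Let $2 \leq \ell \leq k$ and $1 + \frac m\ell < p < \infty$. Set $R = \ell p$ if
$p \leq 2$, and $R = \ell p\,(\frac73)^{k-\ell}$ if $p > 2$. Then
$[T_k f]_R \lesssim [T_1 f]_p$.
\end{cor}

\begin{proof}
The hypothesis on $p$ says that $\frac{m}{\ell p} < \frac1{p'}$. Apply
\eqref{recursion} and Proposition \ref{drury} with $r = \frac{\ell p}{n}$ and
$\theta = \frac1n$, for $n = \ell, \ell-1, \dots, 2$ in turn. Each time
$\frac{\theta m}{r} = \frac{m}{\ell p}$, and the inner exponent rises from
$\frac{\ell p}{n}$ to $\frac{\ell p}{n-1}$. Hence
$[T_\ell f]_{\ell p} \lesssim [T_1 f]_p$. For the remaining $k-\ell$ steps use
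\eqref{trivial} if $p \leq 2$. If $p > 2$ use Proposition \ref{seventhirds},
which applies to every finite $r \geq \ell p$.
\end{proof}

In proving the propositions we may assume, by monotone convergence, that $g$ is
nonnegative and bounded and has bounded support. We write
\begin{equation} \label{normal}
w(t) = \|g(t,\cdot)\|_r, \quad \text{and normalize so that} \quad \|w\|_p = 1.
\end{equation}
By \eqref{trivial} we may also assume that $g(t,\cdot)$ vanishes identically
whenever $w(t)=0$. Note that translating $I$ has no effect on either
proposition, since it amounts to a substitution $b \mapsto b + t_0 a$.

\begin{proof}[Proof of Proposition \ref{drury}]
Let $\rho = g^r w^{p-r}$, with $\rho = 0$ where $w=0$, so that $\iint \rho = 1$.
Fix $(a,b)$, and choose $c \in I$ which divides $I$ into two intervals $I_\pm$,
each contributing half of the integral $Xg(a,b)$. Write
\[
g = \big(|t-c|^{\theta m} \rho\big)^{\frac1r} \cdot
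(w^p)^{\frac1p - \frac1r} \cdot |t-c|^{-\frac{\theta m}{r}} .
\]
The last factor is bounded in $L^{p'}(I)$, uniformly in $c$. So H\"older's
inequality gives
\[
Xg(a,b)^r \lesssim \int_{I_\pm} |t-c|^{\theta m} \rho(t,b+ta)\,dt
\]
for both signs. Multiply the two inequalities, and use
$|s-c|\,|t-c| \leq |s-t|^2$ for $s \in I_-$ and $t \in I_+$. Another application
of H\"older's inequality then yields
\begin{equation} \label{pointwise}
(Xg)^{2r} \lesssim \iint |s-t|^{2\theta m} \rho(s,b+sa)\,\rho(t,b+ta)\,ds\,dt
\leq B^{2\theta} (X\rho)^{2(1-2\theta)},
\end{equation}
where
\[
B(a,b) = \iint |s-t|^{m} \rho(s,b+sa)\,\rho(t,b+ta)\,ds\,dt .
\]
Thus
$(Xg)^{\frac{r}{1-\theta}} \lesssim
B^{\frac{\theta}{1-\theta}} (X\rho)^{\frac{1-2\theta}{1-\theta}}$,
and the two exponents on the right add up to one. Since
$\int X\rho(a,b)\,db = 1$ for every $a$, H\"older's inequality in $b$ gives
\[
\|Xg(a,\cdot)\|_{r/(1-\theta)}^{r/\theta} \lesssim \int B(a,b)\,db .
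\]
Finally $\iint B\,da\,db = 1$, because $(a,b) \mapsto (b+sa,b+ta)$ has Jacobian
$|s-t|^m$.
\end{proof}

Proposition \ref{seventhirds} will follow by integrating the next estimate over
the heights $t_0$ and $t_1$.

\begin{lem} \label{twoheights}
Let $p,r$ be as in Proposition \ref{seventhirds}, let $g \geq 0$ satisfy
\eqref{normal}, and put $Y = (Xg)^r$. Suppose $h \geq 0$ and
$\|h(a,\cdot)\|_4 \leq 1$ for every $a$. Then for distinct $t_0,t_1 \in I$ and
$u,v \geq 0$ on $\rea^m$,
\[
\iint u(b+t_0a)\, v(b+t_1a)\, Y(a,b)\, h(a,b)\,da\,db
\lesssim |t_1-t_0|^{-\frac m4} \|u\|_2 \|v\|_4 .
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{seventhirds}]
Take $h = Y^{7/12} \big(\int Y^{7/3}\,db\big)^{-1/4}$, with $h=0$ where the
integral vanishes, and let $d\mu = Yh\,da\,db$. Lemma \ref{twoheights} with
$u = g(t_0,\cdot)^{r/2}$ and $v = g(t_1,\cdot)^{r/4}$ says that
\[
\big\| g(t_0,b+t_0a)^2\, g(t_1,b+t_1a) \big\|_{L^{r/4}(\mu)}
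\lesssim |t_1-t_0|^{-\frac mr}\, w(t_0)^2\, w(t_1).
\]
Since $(Xg)^3 \leq X(g^2)\,Xg$ and $r \geq 4$, Minkowski's inequality gives
\[
\|(Xg)^3\|_{L^{r/4}(\mu)}
\lesssim \iint_{I \times I} |t_1-t_0|^{-\frac mr}\, w(t_0)^2\, w(t_1)\,dt_1\,dt_0
\lesssim \|w\|_2^2\, \|w\|_p \leq 1,
\]
where we used $\frac mr < \frac1{p'}$ in the $t_1$ integral. This is the desired
bound, because
\[
\int (Xg)^{\frac{3r}{4}}\,d\mu = \iint Y^{\frac74}\, h\,da\,db
= \int \Big( \int Y^{\frac73}\,db \Big)^{\frac34} da
= \|Xg\|_{\frac{7r}4,\frac{7r}3}^{7r/4}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{twoheights}]
After translating in $t$ we may assume that $t_0 = 0$, so that $I$ is now a unit
interval containing $0$ and $\tau = t_1$. By the Cauchy--Schwarz inequality,
first in $a$ and then in $b$, the integral in question is at most
$\|u\|_2\, S^{1/2}$, where
\[
S = \iiint \big(Xg(a,b)\, Xg(a',b)\big)^r Z \,da\,da'\,db,
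\qquad Z = v(b+\tau a)^2\, h(a',b)^2 .
\]
We must show that $S \lesssim K$, where $K = |\tau|^{-m/2} \|v\|_4^2$.

The idea is to write the product of the two line integrals as a superposition of
single line integrals. For $\sigma \in \rea \setminus \{0\}$, $\nu \in \rea^m$
and $t \neq 0,\tau$, put
\[
s = \frac{\sigma t}{\tau - t}, \qquad
F_{\sigma,\nu}(t,y) = |s|\, g(t,y)\,
g\Big(s, \frac{\tau y - t\nu}{\tau - t}\Big).
\]
If $y = b+ta$ and
\begin{equation} \label{nu}
\nu = b + \tau a - \sigma a',
\end{equation}
then $\frac{\tau y - t\nu}{\tau - t} = b + sa'$. Also
$\frac{d\sigma}{|\sigma|} = \frac{ds}{|s|}$ for fixed $t$. Hence, with $\nu$ given
by \eqref{nu},
\[
Xg(a,b)\, Xg(a',b) = \int_{\rea} XF_{\sigma,\nu}(a,b)\, \frac{d\sigma}{|\sigma|}.
\]
Apply Minkowski's inequality, and for each $\sigma$ change variables from $a'$ to
$\nu$. This gives
\begin{equation} \label{minkowski}
S^{\frac1r} \leq \int_\rea S_\sigma^{\frac1r}\, \frac{d\sigma}{|\sigma|},
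\qquad
S_\sigma = |\sigma|^{-m} \iiint XF_{\sigma,\nu}(a,b)^r\, Z\,da\,db\,d\nu .
\end{equation}

When $\sigma$ and $\nu$ are fixed, the point $z = b+\tau a$ determines the
direction $a' = (z-\nu)/\sigma$. The hypothesis on $h$ therefore gives
\[
\iint Z^2\,da\,db
= |\tau|^{-m} \int v(z)^4 \int h\Big(\frac{z-\nu}{\sigma},b\Big)^4 db\,dz
\leq K^2 .
\]
Since $r > m$, Proposition \ref{drury} applies with outer exponent $2$ and
$\theta = \frac12$, and shows that
$\|XF_{\sigma,\nu}\|_{2r,2r} \lesssim \|F_{\sigma,\nu}\|_{2,r}$. By
Cauchy--Schwarz in $(a,b)$, followed by Minkowski's inequality (as $r \geq 2$),
\[
S_\sigma \lesssim K |\sigma|^{-m} \int \|F_{\sigma,\nu}\|_{2,r}^r\,d\nu
\leq K \bigg( \int \Big( |\sigma|^{-m} \iint F_{\sigma,\nu}(t,y)^r\,d\nu\,dy
\Big)^{\frac2r} dt \bigg)^{\frac r2}.
\]
Integration in $\nu$ produces the Jacobian factor
$|\frac{\tau-t}{t}|^m = |\frac{\sigma}{s}|^m$, so the quantity in the inner
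parentheses equals $|s|^{r-m} w(t)^r w(s)^r$. Thus
\[
S_\sigma^{\frac1r} \lesssim K^{\frac1r}\, W(\sigma), \qquad
W(\sigma)^2 = \int |s|^{2-\frac{2m}{r}}\, w(t)^2\, w(s)^2\,dt .
\]

By \eqref{minkowski}, it remains to show that
$\int W \frac{d\sigma}{|\sigma|} \lesssim 1$. For $s,t \in I$ the numbers $|s|$,
$|t|$ and $|\tau-t|$ are at most one, and so
$\max(|\sigma|,|\sigma|^{-1}) \leq |st(\tau-t)|^{-1}$. For any fixed
$\epsilon > 0$, Cauchy--Schwarz and the change of variables from $\sigma$ to $s$
give
\begin{align*}
\Big( \int W(\sigma) \frac{d\sigma}{|\sigma|} \Big)^2
&\lesssim \int \max(|\sigma|,|\sigma|^{-1})^\epsilon\, W(\sigma)^2\,
\frac{d\sigma}{|\sigma|} \\
&\leq \int_I w(t)^2\, |t(\tau-t)|^{-\epsilon}\,dt
\int_I w(s)^2\, |s|^{1-\frac{2m}{r}-\epsilon}\,ds .
\end{align*}
The hypotheses $p > 2$ and $\frac mr < \frac1{p'}$ allow us to choose $\epsilon$
so that $2\epsilon$ and $\frac{2m}{r} - 1 + \epsilon$ are both less than
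$1 - \frac2p$. Both weights are then bounded in $L^{(p/2)'}(I)$, uniformly in
$\tau$ and in the position of $I$. Since $\|w^2\|_{p/2} = 1$, H\"older's
inequality finishes the proof.
\end{proof}

The geometry in this section comes from earlier work. Proposition \ref{drury} is
a non-endpoint form of the bounds in \cite{dr} and \cite{ch}, and rests on
Drury's device of parametrizing a line by two of its points. The first
inequality in \eqref{pointwise} is an easy relative of the reversed
Hardy--Littlewood--Sobolev inequality \cite{dz}. Estimates for $X$ with a mixed
norm on $g$ are dual to Strichartz estimates for the kinetic transport equation
\cite{cp}, and Minkowski's inequality is used to integrate such estimates over
slices in \cite{bbgl}. In Lemma \ref{twoheights}, the pairs of intersecting
lines, the quantity $\nu$, the dual height $s$, and the use of the two-point
bound for fixed $\nu$ are all due to Katz and Tao \cite{kt1,kt2}. Oberlin
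\cite{ob2} saw that their argument gives mixed-norm bounds with the ratios
$\frac74$ and $\frac73$. Up to arbitrarily small losses, he obtained these for
$m \geq 5$ at the optimal exponent $p = r = \frac{4m+7}{7}$. Proposition
\ref{seventhirds} does not reach that exponent, and we have no need of it.

\section{The $L^2$ estimate} \label{ltwosection}

Corollary \ref{iterated} leaves us with a finite inner exponent $R$, whereas
$\na^k$ involves a supremum. We make up the difference with the smoothing
provided by the first $x$-ray transform, which has not yet been used. This step
is Bourgain's \cite{bg}.

Fix a smooth function $\varphi$ on $\rea^m$ which equals one on $B(0,1)$ and is
supported in $B(0,2)$. Let $\psi_0 = \varphi$ and
$\psi_n(\eta) = \varphi(2^{-n}\eta) - \varphi(2^{1-n}\eta)$ for $n \geq 1$. Let
$P_n$ be the Fourier multiplier operator with symbol $\psi_n$, acting in the last
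$m$ variables.

\begin{lem} \label{smoothing}
Let $1 < p < \infty$ and $\gamma = \min(\frac1p,\frac1{p'})$. Then for
$n \geq 0$,
\[
\|XP_n g\|_{L^p(Q \times \rea^m)} \lesssim 2^{-n\gamma} \|g\|_{L^p(I \times \rea^m)} .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{general}]
The case $p = \infty$ is trivial, so let $p$ be finite. Any $|f| \in L^p$
supported in $B(0,1)$ has lower semicontinuous majorants, supported in $B(0,2)$,
with norm arbitrarily close to $\|f\|_p$. These are increasing limits of
continuous functions. By monotone convergence and a dilation, we may therefore
assume that $f$ is nonnegative, continuous, and supported in $I^d$.

For $A = (a_1,\dots,a_k) \in Q^k$, let $L_A \in G(d,k)$ be the graph of
$t \mapsto \sum t_i a_i$. Every translate of $L_A$ is the graph of
$t \mapsto b + \sum t_i a_i$ for some $b$, and its surface measure is comparable
to $dt$. Hence
\[
\na^k f(L_A) \lesssim \sup_b T_k f(A,b).
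\]
The planes $L_A$ fill a compact coordinate neighborhood in $G(d,k)$, on which the
invariant measure is comparable to $dA$. Finitely many rotations of this
neighborhood cover $G(d,k)$. So it suffices to prove that
$[T_k f]_\infty \lesssim \|f\|_p$.

The series $\sum_n P_n f$ converges uniformly to $f$, and the Fourier transform
of $T_k P_n f(A,\cdot)$ is supported in $B(0,2^{n+1})$. Apply in succession
Bernstein's inequality in $b$, Corollary \ref{iterated}, and Lemma
\ref{smoothing} with $t_2,\dots,t_k$ frozen:
\[
[T_k P_n f]_\infty \lesssim 2^{\frac{nm}{R}}\, [T_k P_n f]_R
\lesssim 2^{\frac{nm}{R}}\, [T_1 P_n f]_p
\lesssim 2^{n(\frac mR - \gamma)} \|f\|_p .
\]
If $p \leq 2$, then $\frac mR = \frac{m}{\ell p} < \frac1{p'} = \gamma$. If
$p > 2$, then $\frac mR < \frac1p = \gamma$, because
$m < \ell(\frac73)^{k-\ell}$. In both cases we may sum in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oberlin}]
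Take $j = 0$ for the first assertion, and put $\ell = j+2$, so that
$2 \leq \ell \leq k-2$. The condition $k-j > \kcrit(d-j)$ is equivalent to
$m < \frac73\, 2^{k-\ell}$. Since
\[
\tfrac73\, 2^{k-\ell} = 2 \cdot \tfrac73 \cdot 2^{k-\ell-1}
\leq \ell \left(\tfrac73\right)^{k-\ell}
\qquad \text{and} \qquad
\frac{d-1}{2+j} = \frac{m+k-1}{\ell} > 1 + \frac m\ell,
\]
Theorem \ref{general} applies to every $p \geq \frac{d-1}{2+j}$.
\end{proof}

The second assertion of Theorem \ref{oberlin} does not even require Proposition
\ref{seventhirds}. Using Proposition \ref{drury} with $\theta = \frac12$ in its
place gives the range $m < \ell\, 2^{k-\ell}$, which is enough once
$\ell \geq 3$.

\begin{proof}[Proof of Lemma \ref{smoothing}]
The kernels of the $P_n$ are bounded in $L^1$. So by \eqref{trivial} the
operators $XP_n$ are uniformly bounded from $L^q(I \times \rea^m)$ to
$L^q(Q \times \rea^m)$ for $1 \leq q \leq \infty$. This settles the case $n=0$.
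By Riesz--Thorin interpolation with $q = 1$ or $q = \infty$, it also reduces the
case $n \geq 1$ to $p = 2$.

The Fourier transform of $XP_n g(a,\cdot)$ at $\eta$ is
$\psi_n(\eta)\, \hat g(-a \cdot \eta, \eta)$. If $\psi_n(\eta) \neq 0$, then some
coordinate of $\eta$ has size $\gtrsim 2^n$. Integrating first in the
corresponding coordinate of $a$, we find that
\[
\int_Q |\hat g(-a\cdot\eta,\eta)|^2\,da
\lesssim 2^{-n} \int_\rea |\hat g(\xi,\eta)|^2\,d\xi .
\]
Integration in $\eta$ and Plancherel's theorem complete the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bbgl} J. Bennett, N. Bez, S. Guti\'errez and S. Lee,
\emph{On the Strichartz estimates for the kinetic transport equation},
Comm. Partial Differential Equations \textbf{39} (2014), 1821--1826.

\bibitem{bg} J. Bourgain,
\emph{Besicovitch type maximal operators and applications to Fourier analysis},
Geom. Funct. Anal. \textbf{1} (1991), 147--187.

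\bibitem{cp} F. Castella and B. Perthame,
\emph{Estimations de Strichartz pour les \'equations de transport cin\'etique},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{322} (1996), 535--540.

\bibitem{ch} M. Christ,
\emph{Estimates for the $k$-plane transform},
Indiana Univ. Math. J. \textbf{33} (1984), 891--910.

\bibitem{dz} J. Dou and M. Zhu,
\emph{Reversed Hardy--Littlewood--Sobolev inequality},
Int. Math. Res. Not. IMRN (2015), 9696--9726.

\bibitem{dr} S. W. Drury,
\emph{$L^p$ estimates for the X-ray transform},
Illinois J. Math. \textbf{27} (1983), 125--129.

\bibitem{fa} K. J. Falconer,
\emph{Continuity properties of $k$-plane integrals and Besicovitch sets},
Math. Proc. Cambridge Philos. Soc. \textbf{87} (1980), 221--226.

\bibitem{kt1} N. H. Katz and T. Tao,
\emph{Bounds on arithmetic projections, and applications to the Kakeya conjecture},
Math. Res. Lett. \textbf{6} (1999), 625--630.

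\bibitem{kt2} N. H. Katz and T. Tao,
\emph{New bounds for Kakeya problems},
J. Anal. Math. \textbf{87} (2002), 231--263.

\bibitem{li} L. Li,
\emph{On the positive Lebesgue measure of $(n,k,t)$-sets},
arXiv:2610.33734 (2026).

\bibitem{ma} P. Mattila,
\emph{Fourier analysis and Hausdorff dimension},
Cambridge University Press, 2015.

\bibitem{ob1} R. Oberlin,
\emph{Bounds for Kakeya-type maximal operators associated with $k$-planes},
arXiv:math/0512377 (2005); see also Math. Res. Lett. \textbf{14} (2007), 87--97.
Statements are quoted from the preprint.

\bibitem{ob2} R. Oberlin,
\emph{Two bounds for the X-ray transform},
Math. Z. \textbf{266} (2010), 623--644; arXiv:math/0610942.

\end{thebibliography}

\end{document}
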